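\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\title{Canonical surfaces which move with constant periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth surfaces with very ample canonical bundle and finite fundamental group which vary in moduli while their Hodge structure stays constant. We also find components of the moduli space of regular surfaces with very ample canonical bundle on which the general fibre of the period map has dimension at least $3$. Finally we construct simply connected surfaces which vary with constant Hodge structure and whose canonical system embeds the canonical model. In each case the geometric genus is unbounded.
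\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex.

By a theorem of Max Noether, a curve with very ample canonical bundle is determined to first order by its periods. Griffiths \cite{G} asked which varieties of general type share this property. For a surface $S$ the differential of the period map is the cup product
$$H^1(S,T_S)\to{\rm Hom}\bigl(H^0(S,\omega_S),H^1(S,\Omega^1_S)\bigr),$$
and $S$ has the \emph{infinitesimal Torelli property} (iTp) if this map is injective. Two kinds of hypotheses have been tested: a small fundamental group, and a good canonical map.

Simple connectivity alone does not imply iTp, as was shown by Kynev, Catanese and Todorov \cite{Ky}, \cite{Ca1}, \cite{Td}; see also \cite{Ca2}. Their surfaces have $p_g=1$, so that the canonical image is a point. In the other direction, Bauer and Catanese \cite{BC} found families with birational canonical morphism on which the period map has fibres of positive dimension, and they asked what happens when $K_S$ is very ample. Garra and Zucconi \cite{GZ} answered with components of the moduli space where $K_S$ is very ample and iTp fails everywhere. The surfaces in both papers are irregular. For regular surfaces, Reider's preprint \cite{Re} asserts iTp under further hypotheses, which include the $2$-normality of the canonical image.

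Corvaja and Zucconi \cite{CZ} then showed that iTp fails for the surface of bitangents to a general quartic, which is regular, has very ample canonical bundle and contains no rational curve. They exhibit one first order deformation in the kernel, along a $19$-dimensional family of surfaces with $h^1(T_S)=20$. These surfaces have an \'etale double cover of irregularity $10$, so their fundamental group is again infinite.

Two questions remain. Can a regular canonically embedded surface actually move with constant periods? And does a small fundamental group, combined with a canonical embedding, restore the Torelli theorem?

We call a smooth projective family of surfaces over a connected $m$-dimensional manifold an \emph{isoperiodic family of dimension $m$} if the Hodge decomposition of $H^2$ is invariant under parallel transport and no surface is isomorphic to uncountably many members. At a general point of such a family the Kodaira--Spencer map is injective and its image lies in the kernel of the cup product. So iTp fails, and the period map has a fibre of dimension at least $m$.

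\medskip
\noindent{\bf Main Theorem.} {\it
\begin{enumerate}[{\rm (A)}]
\item For every odd $n\geq3$ there is an isoperiodic family of dimension $1$ of smooth surfaces with very ample canonical bundle, finite fundamental group, $p_g=3n^2$ and $K^2=24n^2-8$.
\item For every odd $n\geq 3$ and even $r\geq6$ there is a smooth regular surface with very ample canonical bundle, no rational curves, $p_g=6n^2+2r-11$ and $K^2=8\chi$, all of whose small deformations belong to isoperiodic families of dimension $3$.
\item For every $k\geq2$ there is an isoperiodic family of dimension $1$ of simply connected minimal surfaces with $p_g=3k^2$ and $K^2=6(2k-1)^2$, whose canonical system embeds the canonical model. The singularities of this model are $24k$ nodes.
\end{enumerate}}
\medskip

See Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. By (B), under the hypotheses of \cite{CZ} the period map need not be generically finite on a component of the moduli space. We do not decide whether iTp holds for a \emph{smooth simply connected} surface with very ample canonical bundle: the groups in (A) are finite but not trivial, and the surfaces in (C) contain $(-2)$-curves.

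The surfaces in (A) and (B) are quadratic twists of a pencil of curves of genus $9$, which are \'etale double covers of Humbert curves. The Prym variety of these covers is constant, by a theorem of Varley \cite{V} of which we reprove what we need. The holomorphic $2$-forms therefore split into two groups. One depends only on the pencil, the other only on the configuration of twisted fibres, and neither sees their relative position. Twists of pencils with constant Prym variety were used in \cite{CPT}, following Beauville, to construct non-birational canonical maps. Fibres of Prym maps give counterexamples to Torelli theorems in \cite{BC} and, for elliptic surfaces, in \cite{I}. The main work here is to find pencils for which the twist is canonically embedded, and to control its fundamental group. The surfaces in (C) are a variant of those of Burniat \cite{Bu}.

\section{Notation}

\begin{enumerate}
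\item A \emph{node} of a surface is a singularity of type $A_1$.
\item On a surface fibred over $\mP^1$, $p$ is the projection, $F$ is the class of a fibre and $x$ is a coordinate on the base.
\item A \emph{tacnode} is a point where two smooth curves meet with intersection multiplicity $2$.
\item Superscripts $+$ and $-$ denote the invariant and anti-invariant parts under an involution.
\item We omit pull-back signs on divisor classes when no confusion is possible.
\end{enumerate}
We use the formulae for the canonical sheaf of an abelian cover from \cite{P}. We also use the following form of \cite[Lemma 1.5]{N}. If $X\to B$ is a surjective morphism from a smooth connected surface to a smooth curve, with connected general fibre $X_b$, and every fibre has a component of multiplicity one, then
\begin{equation}\label{nori}
\pi_1(X_b)\to\pi_1(X)\to\pi_1(B)\to1
\end{equation}
is exact.

\section{Isoperiodic families}

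\subsection{Two criteria}
Let $(S_t)_{t\in T}$ be a smooth projective family of surfaces over a smooth irreducible variety.

\begin{lem}\label{constant}
Let $M$ be a smooth projective variety. Let $(X_t)$ be an algebraic family of irreducible surfaces in $M$, with dominant rational maps $X_t\dashrightarrow S_t$ depending algebraically on $t$. Assume that the pull-back to $X_t$ of every holomorphic $2$-form on $S_t$ is the restriction of a holomorphic $2$-form on $M$. Then the Hodge decomposition of $H^2(S_t)$ is invariant under parallel transport.
\end{lem}
\begin{proof}
After shrinking $T$ and resolving, we have a smooth projective family $\widetilde X_t$ with morphisms $\alpha_t$ to $S_t$ and $\beta_t$ to $M$. Both $\alpha_t^*H^2(S_t,\mC)$ and $\beta_t^*H^{2,0}(M)$ are flat subbundles of $H^2(\widetilde X_t,\mC)$. Their intersection contains $\alpha_t^*H^{2,0}(S_t)$ by assumption, and equals it because $\alpha_t^*$ is an injective morphism of Hodge structures. So $H^{2,0}(S_t)$ is flat on a dense open set, hence on $T$. It determines the Hodge decomposition.
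\end{proof}

\begin{lem}\label{moduli}
Assume that the $S_t$ are regular and fibred over $\mP^1$. Consider the set of points of $\mP^1$ with non-reduced fibre, and the set of points with reduced singular fibre. Assume that one of these sets is independent of $t$ and has at least three elements, and that the other determines $t$ up to finitely many choices. Then no surface is isomorphic to uncountably many $S_t$.
\end{lem}
\begin{proof}
A fibration of a regular surface is determined, up to ${\rm Aut}(\mP^1)$, by the cohomology class of a fibre. So there are countably many of them. For each one, only finitely many coordinates on the base put the first set in the prescribed position.
\end{proof}

\section{Five sections on a ruled surface}

\subsection{A rational function}
Fix an odd integer $n\geq3$ and put $N=n^2+1$. Let $\wp$ be the multiple of the Weierstrass function of the lattice $\mZ[i]$ such that $\wp(1/2)=1$, and put $\delta=(1+i)/2$. Then
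$$\wp(iu)=-\wp(u),\qquad\wp(\delta)=0,\qquad\wp(u+\delta)=-1/\wp(u),$$
and the set of critical values of $\wp$ is $\Lambda=\{0,\infty,1,-1\}$. Let $V=V(U)$ be the rational function of degree $n^2$ defined by $V(\wp(u))=\wp(nu)$.

\begin{lem}\label{lattes}
\begin{enumerate}
\item $V(-U)=-V(U)$ and $V(1/U)=1/V(U)$.
\item $V$ fixes each point of $\Lambda$ with multiplier $n^2$, and has local degree $2$ at every other point of $V^{-1}(\Lambda)$.
\item Outside $\Lambda$, the zeros of $V\pm U$ and of $UV\pm1$ are simple, and $V\notin\Lambda$ at these zeros.
\end{enumerate}
\end{lem}
\begin{proof}
Each of $\pm\wp(u)^{\pm1}$ has the form $\wp(\epsilon u+\delta')$ with $\epsilon\in\{1,i\}$ and $\delta'\in\{0,\delta\}$. Multiplication by $n$ fixes the $2$-torsion points, which are the critical points of $\wp$. This gives (1) and (2). If $\wp(nu)=\wp(\epsilon u+\delta')$ and $u$ is not $2$-torsion, then $nu\equiv\pm(\epsilon u+\delta')$ is not $2$-torsion either. The derivative of the difference is then $(n\mp\epsilon)\wp'(nu)\neq0$.
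\end{proof}

\subsection{Two configurations}
On a line with coordinate $y$ consider the five points
\begin{equation}\label{points}
a_1=0,\quad a_2=4UV,\quad a_3=(U+V)^2,\quad a_4=(UV+1)^2,\quad a_5=\infty.
\end{equation}
The remaining differences are
\begin{equation}\label{differences}
a_3-a_2=(U-V)^2,\quad a_4-a_2=(UV-1)^2,\quad a_4-a_3=(1-U^2)(1-V^2).
\end{equation}
Multiply $y$ and the $a_i$ by the square of the denominator of $V$. Then $a_1,\dots,a_4$ become even polynomials of degree at most $2N$ in $U$, that is, sections of $\sO(2N)$ on the $U$-line, or of $\sO(N)$ on the $U^2$-line.

By Lemma \ref{lattes}, all zeros of the six differences outside $\Lambda$ have order $2$. No three sections meet there: $a_2-a_1$ and $a_4-a_3$ vanish only where $V\in\Lambda$, and the other four differences only where $V\notin\Lambda$. At $U=0,\infty$ exactly the differences among $a_1,a_2,a_3$ vanish, and at $U=\pm1$ exactly those among $a_2,a_3,a_4$, always to order $2$ in $U$.

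We define two ruled surfaces $Y$, indexed by $\tau\in\{0,2\}$.
\begin{itemize}
\item For $\tau=0$ the base coordinate is $x=U$, and $h$ is the binary quartic with zeros $\Lambda$.
\item For $\tau=2$ the base coordinate is $x=U^2$, and $h$ is the linear form with zero $x=1$.
\end{itemize}
In both cases $Y$ is the ruled surface with fibre coordinate $(y-a_2)/h^2$, and $D_1,\dots,D_5\subset Y$ are the sections given by \eqref{points}. At each zero of $h$ this change of coordinate separates the three mutually tangent sections and creates a tacnode between the other two. We obtain:

\begin{prop}\label{config}
The singularities of $D=\sum D_i$ are tacnodes and $\tau$ ordinary triple points. The triple points belong to $D_1\cap D_2\cap D_3$, lie over $x=0,\infty$, and are the only singular points of $D$ on these fibres. Each of the pairs $\{D_1,D_2\}$, $\{D_3,D_4\}$, $\{D_2,D_4\}$ has a tacnode. Moreover $D_5^2=-e$ and $D_i\sim D_5+e_iF$, where
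$$\begin{array}{lll}
\tau=0:& e=2N-8,& (e_1,\dots,e_5)=(e+4,\,e,\,e,\,e+4,\,0),\\
\tau=2:& e=N-2,& (e_1,\dots,e_5)=(e+2,\,e,\,e,\,e,\,0).
\end{array}$$
\end{prop}

We call a fibre \emph{degenerate} if it contains a singular point of $D$. There are at least three such fibres, and for $\tau=0$ they include those over $\Lambda$.

\section{A pencil of Humbert curves}

\subsection{The surface $\Sigma$}
Each function $y-a_i$, $i\leq4$, has even order along every fibre of $Y$, because $N$ is even and $h^2$ is a square. So their square roots define a $(\mZ/2)^4$-cover $\Sigma\to Y$ branched exactly along $D$. If $s_i$ is an equation of $D_i$, it is the cover $w_i^2=s_i$, where $(w_1:\dots:w_5)$ are homogeneous coordinates. The group acts by changing the signs of the $w_i$. A non-degenerate fibre of $\Sigma$ is a smooth intersection of three diagonal quadrics in $\mP^4$, that is, a Humbert curve of genus $5$.

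\begin{lem}\label{sigma}
The singularities of $\Sigma$ are nodes, lying over the singular points of $D$. We have $p_*\omega_\Sigma=\bigoplus_{k=1}^5\sO(d_k)$ with all $d_k\geq1$, and $K_\Sigma$ is very ample. Moreover
$$(p_g(\Sigma),K_\Sigma^2)=\begin{cases}(6N-13,\;24N-64)&\text{if }\tau=0,\\(3N-7,\;12N-40)&\text{if }\tau=2.\end{cases}$$
\end{lem}
\begin{proof}
Over a tacnode of $D_1$ and $D_2$, lying over $x=0$ say, the equation is $w_1^2-w_2^2=x^2\cdot({\rm unit})$. This is a node with maximal ideal $(w_1,w_2,x)$. Over a triple point we get a node with maximal ideal $(w_1,w_2,w_3)$.

The direct image of $\omega_\Sigma$ on $Y$ is the sum of the sheaves $\sO(K_Y+\frac12\sum_{i\in I}D_i)$, over the subsets $I$ of even cardinality. Those with $|I|<4$ have negative degree on the fibres. For the complement of $k$ we get $\sO(d_kF)$, where $d_k=\frac12\sum_{i\neq k}e_i-e-2$. Thus $(d_1,\dots,d_5)$ is
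$$(N-4,\,N-2,\,N-2,\,N-4,\,2N-6)\quad\text{or}\quad(\tfrac N2-3,\,\tfrac N2-2,\,\tfrac N2-2,\,\tfrac N2-2,\,N-3)$$
for $\tau=0$ or $2$ respectively, and $N\geq10$. The canonical sections are the $w_kH^0(\sO(d_k))$. On the open set $w_k\neq0$ they recover the point of the base and the ratios $w_i/w_k$, so they embed $\Sigma$. Finally $p_g=\sum(d_k+1)$ and $K_\Sigma^2=16(d_5F+\frac12D_5)^2=16d_5-4e$.
\end{proof}

\subsection{The spinor map}
Trivialise $Y$ locally over the base, with homogeneous fibre coordinates $(y_0:y_1)$, so that the $s_i$ are linear forms. Let $[ij]$ be the determinant of $s_i$ and $s_j$. It vanishes to order $2$ under a tacnode of $D_i$ and $D_j$, and to order $1$ under a triple point on both. For $\{i,j,k,l,m\}=\{1,\dots,5\}$ put
$$\Theta_{ij}=[ij][kl][km][lm]\;s_is_j\;\frac{\bigl(dx\wedge(y_0dy_1-y_1dy_0)\bigr)^4}{(s_1\cdots s_5)^2}.$$
This expression is unchanged if one $s_i$ is rescaled, or if $(y_0,y_1)$ undergoes a linear substitution depending on $x$. So it is a rational section of $4K_Y$.

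Put $\rho=1$ if $\tau=0$, and $\rho=x$ if $\tau=2$. Over the finite part of the base,
$$[ij][kl][km][lm]/\rho=c_{ij}^2$$
for a local holomorphic function $c_{ij}(x)$. Indeed under a triple point the product of brackets has order $3$ for $\{i,j\}=\{4,5\}$ and order $1$ otherwise. The same description holds at infinity in the coordinate $1/x$, up to a factor with a pole of order $8-\tau$. Since ${\rm Pic}(Y)$ has no torsion, $\Theta_{ij}/\rho$ is on $\Sigma$ the square of a section
$$Q_{ij}\in H^0\bigl(\Sigma,\,2K_\Sigma+(4-\tau/2)F\bigr),$$
which is locally $c_{ij}w_iw_j$ times a generator.

\begin{lem}\label{ideal}
The $Q_{ij}$ generate the ideal of the set of nodes of $\Sigma$.
\end{lem}
\begin{proof}
On a non-degenerate fibre all the $c_{ij}$ are units, and at most one $w_i$ vanishes at each point.

On a fibre with a single tacnode, say of $D_1$ and $D_2$, the function $c_{ij}$ is a unit if exactly one of $i,j$ is in $\{1,2\}$, and has a simple zero otherwise. Away from the nodes, some $w_1w_j$ with $j\geq3$ is non-zero. At a node all $Q_{ij}$ vanish, and $Q_{13},Q_{23},Q_{34}$ generate $(w_1,w_2,x)$.

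On a fibre with two tacnodes, say $\{1,2\}$ and $\{3,4\}$, the functions $c_{13}$ and $c_{23}$ are units and $c_{35}$ has a simple zero. Away from the nodes $Q_{13}\neq0$. At a node over $D_1\cap D_2$ all $Q_{ij}$ vanish, and $Q_{13},Q_{23},Q_{35}$ generate the maximal ideal. The other nodes are symmetric.

On a fibre with a triple point, all $c_{ij}$ except $c_{45}$ are units. Away from the nodes $Q_{12}\neq0$. At a node all $Q_{ij}$ vanish, and $Q_{14},Q_{24},Q_{34}$ generate the maximal ideal.
\end{proof}

\begin{prop}\label{spinor}
The span of the ten $Q_{ij}$ is the span of the entries of a symmetric $4\times4$ matrix $(P_{ab})$ of rank one. The resulting morphism $\Psi\colon\Sigma\setminus{\rm Sing}\,\Sigma\to\mP^3$ has the following properties.
\begin{enumerate}
\item The image of every fibre spans $\mP^3$.
\item $\Psi$ embeds every non-degenerate fibre.
\item The images of two general fibres are disjoint.
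\end{enumerate}
\end{prop}
\begin{proof}
Near a general fibre choose a coordinate in which all five points are finite, and write $s_i=y-a_i$. Put $\Pi_i=\prod_{j\neq i}(a_i-a_j)$ and $z_i=w_i/\sqrt{\Pi_i}$. By Lagrange interpolation $\sum a_i^\nu/\Pi_i=0$ for $0\leq\nu\leq3$. Hence
$$\sum z_i^2=\sum a_iz_i^2=\sum a_i^2z_i^2=0.$$
So the vectors $(z_i)$ and $(a_iz_i)$ span an isotropic plane in $\mC^5$. Its Pl\"ucker coordinates $b_{ij}=(a_j-a_i)z_iz_j$ satisfy
$$b_{ij}^2=\pm\,[ij][kl][km][lm]\,s_is_j\Big/\prod_{\alpha<\beta}[\alpha\beta].$$
After multiplying the $Q_{ij}$ by suitable constants, the vector $(Q_{ij})_{i<j}$ is therefore proportional to $(b_{ij})_{i<j}$. The isomorphism ${\rm Spin}(5)\simeq{\rm Sp}(4)$ identifies $\bigwedge^2\mC^5$ with ${\rm Sym}^2\mC^4$, and the cone over the isotropic planes with the cone of squares. This gives the matrix $(P_{ab})$. The composition of $\Psi$ with the Veronese embedding is given by the $Q_{ij}$.

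(1) The sign changes of the $w_i$ act on $(Q_{ij})$ through the diagonal matrices of ${\rm SO}(5)$. Their lifts to ${\rm Spin}(5)$ span the even Clifford algebra, which is ${\rm End}(\mC^4)$. So they preserve no proper linear subspace of $\mP^3$, while they preserve the image of each fibre.

(2) All $c_{ij}$ are non-zero, and near any point the ratios $w_i/w_j$ are recovered from the products $w_iw_j$ with $i\neq j$.

(3) The image of a point determines which $w_i$, if any, vanishes there. For four indices with non-zero $w$ it determines the cross-ratio
$$\frac{Q_{ij}Q_{kl}}{Q_{ik}Q_{jl}}=\frac{(a_j-a_i)(a_l-a_k)}{(a_k-a_i)(a_l-a_j)}.$$
Every set of four indices contains $\{1,2\}$ or $\{3,4\}$, so its cross-ratio degenerates at a tacnode and is a non-constant function of $x$. Two fibres at which all five cross-ratios differ have disjoint images.
\end{proof}

\section{The twisted surfaces and their canonical map}

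\subsection{Construction}
Let $f$ be a binary form of degree $r\geq0$, with $r\equiv\tau/2\pmod2$, whose zeros are simple and avoid the degenerate fibres. The $fP_{ab}$ are sections of the square of $K_\Sigma+\kappa F$, where $2\kappa=4-\tau/2+r$. Let
$$\sigma\colon S=S_f\to\Sigma$$
be the normal double cover defined by a square root of $fP_{11}$, and let $\iota$ be its involution. Since $(P_{ab})$ has rank one, there are sections $\psi_1,\dots,\psi_4$ of $\sigma^*(K_\Sigma+\kappa F)$ with $\psi_a\psi_b=fP_{ab}$. Put
$$d=r-\kappa=r/2+\tau/4-2.$$

\begin{prop}\label{twist}
The surface $S$ is smooth and its fibres are connected, of genus $9$. The fixed locus of $\iota$ consists of a finite set $Z$, lying over the nodes, and of a divisor $R=R_1+\dots+R_r$, where the $2R_j$ are the fibres over the zeros of $f$. All other fibres are reduced. There are sections $\varphi_1,\dots,\varphi_4$ of $K_S-dF$ which generate the ideal of $Z$, define the map $\Psi\circ\sigma$, and give an isomorphism
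$$(p_*\omega_S)^-\simeq\sO(d)^{\oplus4}.$$
Moreover $(p_*\omega_S)^+=p_*\omega_\Sigma$ and $K_S^2=2K_\Sigma^2+16r$.
\end{prop}
\begin{proof}
Away from the nodes some $P_{aa}$ is a unit, by Lemma \ref{ideal}. So there $\sigma$ is branched exactly along the $r$ smooth fibres $f=0$.

At a node the products $\psi_a\psi_b$ generate the maximal ideal of $\Sigma$. If $\sigma$ were \'etale there, this ideal would be the square of an ideal, which is impossible. Hence $\sigma$ is locally $\mC^2\to\mC^2/\pm1$. The $\psi_a$ are odd functions whose products span the quadratic forms, so they generate the maximal ideal of the origin. As $\sigma$ is ramified at a node but not along the fibre through it, it is not induced by a cover of the base. So the fibres of $S$ are connected, and the general one is an \'etale double cover of a curve of genus $5$.

We have $K_S=\sigma^*K_\Sigma+R$, $2R\sim rF$ and $K_\Sigma\cdot F=8$, which gives $K_S^2$. Let $\varrho$ be the equation of $R$, and put $\varphi_a=\psi_a/\varrho$. These are sections of $K_S-dF$ which generate the ideal of $Z$. Viewed as meromorphic $2$-forms they are the $\psi_a/f$, so they are anti-invariant. They define a map from $\sO(d)^{\oplus4}$ to the vector bundle $(p_*\omega_S)^-$, of rank $9-5=4$. By Proposition \ref{spinor}(1) this map is injective on every fibre, so it is an isomorphism.
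\end{proof}

Since $R^1p_*\omega_S=\omega_{\mP^1}$, we have $q(S)=h^1(\mP^1,p_*\omega_S)$. Thus, if $d\geq0$,
\begin{equation}\label{invariants}
q(S)=0,\qquad p_g(S)=p_g(\Sigma)+4(d+1).
\end{equation}
The case $\tau=r=0$, where $d=-2$, gives the constancy of the Prym variety. We call this surface $W$.

\begin{cor}\label{prym}
We have $q(W)=4$. There is a basis $\eta_1,\dots,\eta_4$ of $H^0(W,\Omega^1_W)$, consisting of anti-invariant forms, such that $P_{ab}=(dU\wedge\eta_a)(dU\wedge\eta_b)$.
\end{cor}
\begin{proof}
We have $q(W)=4h^1(\sO(-2))=4$, and the $1$-forms are anti-invariant because $\Sigma$ is regular. The map $\eta\mapsto dU\wedge\eta$ takes values in $H^0(K_W+2F)^-=\langle\varphi_1,\dots,\varphi_4\rangle$. It is injective, since a form in its kernel comes from $\mP^1$. So it is bijective.
\end{proof}

\subsection{Very ampleness of the canonical system}

\begin{thm}\label{veryample}
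If $d\geq0$ and $f$ is general, then $K_S$ is very ample.
\end{thm}
\begin{proof}
We use the invariant sections $\varrho\,\sigma^*H^0(K_\Sigma)$, and the anti-invariant sections $g\varphi_a$ with $g\in H^0(\sO(d))$. The former have no base point outside $R$ and the latter have none outside $Z$, so $|K_S|$ is base point free. Let $\zeta\subset S$ be a subscheme of length two.

Suppose that $\zeta\cap R=\emptyset$. By Lemma \ref{sigma} the invariant sections separate $\zeta$, unless $\zeta$ is a free orbit of $\iota$ or a tangent vector at a point of $Z$. In these two cases some anti-invariant section is non-zero on $\zeta$, because the $\varphi_a$ generate the ideal of $Z$. Together with an invariant section it separates $\zeta$.

If $\zeta$ meets $R$ and is not contained in it, some invariant section vanishes on $\zeta\cap R$ but not on $\zeta$.

If $\zeta\subset R$, we use that $\sigma$ maps $R$ isomorphically onto a union of general fibres of $\Sigma$. The $\varphi_a$ embed this union, by Proposition \ref{spinor}(2) and (3).
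\end{proof}

\begin{rem}
The canonical image is not $2$-normal, in agreement with the main statement of \cite{Re}. Products of canonical sections span a space of dimension at most $10$ on $R_1$. On the other hand $2K_S=\sigma^*(2K_\Sigma+rF)$ cuts out the whole bicanonical system of $R_1$, which has $12$ sections.
\end{rem}

\section{A counterexample with finite fundamental group}

In this section $\tau=2$ and $r=3$, so that $d=0$.

\subsection{The periods}
Fix a general cubic $f$ and put $f_t(x)=f(x/t^2)$. For $t$ in a Zariski open neighbourhood $T$ of $1\in\mC^*$, the surfaces $S_{f_t}$ form a smooth family and have very ample canonical bundle.

\begin{prop}\label{periodsA}
The family $(S_{f_t})_{t\in T}$ is isoperiodic.
\end{prop}
\begin{proof}
The base change $x=U^2$ turns $\Sigma$, birationally, into the surface defined with $\tau=0$. It multiplies $\Theta_{ij}/\rho$ by $(2U)^4/U^2$. So, with the same normalisations in Proposition \ref{spinor}, Corollary \ref{prym} shows that the pull-back of $P_{ab}$ to $W$ is $4U(dU\wedge\eta_a)(dU\wedge\eta_b)$.

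Let $C_t$ be the curve $s^2=Uf_t(U^2)$, of genus $3$. Then $X_t=W\times_{\mP^1}C_t$ dominates $S_{f_t}$, with $\psi_a=2s\,dU\wedge\eta_a$. The invariant $2$-forms on $S_{f_t}$ come from $\Sigma$, so they pull back to forms coming from $W$. The anti-invariant ones are spanned by
$$\frac{\psi_a}{f_t}=\frac{2U\,dU}{s}\wedge\eta_a,$$
and $U\,dU/s$ is holomorphic on $C_t$. Hence all the $2$-forms of $S_{f_t}$ extend to $W\times C_t$. But $C_t\simeq C_1$ by rescaling $U$, so Lemma \ref{constant} applies with $M=W\times C_1$.

The reduced singular fibres lie over a fixed set, while the double fibres move with $t$. So Lemma \ref{moduli} applies too.
\end{proof}

\subsection{The fundamental group}

\begin{prop}\label{finite}
The group $\pi_1(S_f)$ is finite.
\end{prop}
\begin{proof}
The surfaces $S_f$ are all diffeomorphic, so we may assume that the zeros of $f$ avoid the paths used below.

Let $Y^\circ$ be the complement in $Y$ of $D$ and of the three fibres $f=0$. Let $\Gamma$ be the quotient of $\pi_1(Y^\circ)$ by the squares of the meridians of these eight curves. The finite map $S\to Y$ is \'etale over $Y^\circ$, and has ramification index $2$ along every curve over the boundary. So $\pi_1(S)$ is a quotient of a subgroup of $\Gamma$, and it suffices to prove that $\Gamma$ is finite. By \eqref{nori}, the image $H$ in $\Gamma$ of the fundamental group of a general fibre is normal, with quotient $(\mZ/2)^2$. We show that $H$ is finite.

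Use the coordinate of \eqref{points}, and take the fibre over a small $x_0>0$. There the points are real and $a_1<a_2<a_3<a_4$. With base point $y=i$, the standard meridians give generators $\mu_1,\dots,\mu_5$ of $H$, with $\mu_j^2=\mu_1\cdots\mu_5=1$. Recall that at a tacnode the two local meridians satisfy $(\mu\mu')^2=(\mu'\mu)^2$, hence $(\mu\mu')^4=1$ in $H$.

\emph{The triple point.} The local relations at $x=0$ say that $c=\mu_1\mu_2\mu_3$ commutes with $\mu_1,\mu_2,\mu_3$. Then $c^2=(\mu_1\mu_2)^2$ is both fixed and inverted by $\mu_1$, so $c^4=1$. Since $c=\mu_5\mu_4$, it is inverted by $\mu_4$ and $\mu_5$. Thus $\langle c\rangle$ is a finite normal subgroup of $H$. In $\overline H=H/\langle c\rangle$ we have
$$\mu_4=\mu_5=:\mu,\qquad\mu_2=\mu_1\mu_3,\qquad(\mu_1\mu_3)^2=1.$$

\emph{The positive axis.} Put $U=\wp(\delta-i\theta)$, so that $V=\wp(\delta-in\theta)$. For $0<\theta<1/(2n)$ we have $0<U<V<1$, and by \eqref{points} and \eqref{differences} the five points remain real and distinct. At $\theta=1/(2n)$ we have $V=1$, and the adjacent points $a_3,a_4$ meet in a tacnode. Hence $(\mu_3\mu)^4=1$ in $\overline H$.

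\emph{The negative axis.} Put $U=\wp((1-\theta)\delta)$, so that $V=\wp((1-n\theta)\delta)$. For $0<\theta<1/n$ we have $U=iU'$ and $V=iV'$, where $U',V'$ are real of the same sign and $0<|U'|<|V'|$. The product $U'V'$ increases from $0$ to $\infty$. Here $x<0$, and until $U'V'=1$ the points are real with $a_3<a_2<a_1<a_4$. At that value the adjacent points $a_1,a_4$ meet in a tacnode. Passing from $x_0$ to $-x_0$ along a small half circle moves $a_1,a_2,a_3$ inside a small disc. It therefore conjugates $\mu_1$ by an element of $\langle\mu_1,\mu_2,\mu_3\rangle$, which is abelian in $\overline H$, and does not change $\mu_4$. Hence $(\mu_1\mu)^4=1$ in $\overline H$.

\emph{Conclusion.} So $\overline H$ is a quotient of the group generated by the reflections in the sides of a right isosceles triangle in the Euclidean plane. Here $\mu$ is the reflection in the hypotenuse, and $\mu_2$ is the half-turn about the vertex of the right angle. The only reflections fixing this vertex are $\mu_1$ and $\mu_3$, and they are not conjugate to $\mu$. So the product of any conjugate of $\mu_2$ with any conjugate of $\mu$ is a glide reflection of infinite order.

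By Proposition \ref{config}, $D_2$ and $D_4$ have a tacnode. It imposes that the fourth power of one such product is trivial in $\overline H$. This fourth power is a non-zero translation. Its normal closure also contains the perpendicular translation, and so has finite index. Hence $\overline H$ is finite.
\end{proof}

\begin{thm}\label{thmA}
The surfaces $S_{f_t}$ form an isoperiodic family of dimension $1$. They have very ample canonical bundle, finite fundamental group, $p_g=3n^2$ and $K^2=24n^2-8$.
\end{thm}
\begin{proof}
Combine Theorem \ref{veryample} with Propositions \ref{periodsA} and \ref{finite}. The invariants follow from Lemma \ref{sigma}, Proposition \ref{twist} and \eqref{invariants}.
\end{proof}

\section{Deformations of the twisted surfaces}

In this section $\tau=0$, $r\geq6$ is even and $f$ is general. Thus $d=r/2-2\geq1$.

\subsection{Rational curves and first order deformations}

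\begin{lem}\label{rational}
The surface $S$ contains no rational curve.
\end{lem}
\begin{proof}
The normalisation of a rational curve dominating the base would have even ramification at all points over the $r$ zeros of $f$. This contradicts the Hurwitz formula.

It remains to look at the degenerate fibres. With one tacnode, the fibre of $\Sigma$ is the union of two elliptic quartics $w_i=\pm w_j$. With two tacnodes it is the union of four conics, each passing through four nodes. The preimage in $S$ of such a conic is a double cover branched at these four points, so it is elliptic.
\end{proof}

\begin{lem}\label{anti}
$H^1(S,T_S)^-=0$.
\end{lem}
\begin{proof}
The function $p$ has a non-degenerate critical point at each point of $Z$, its differential vanishes simply along $R$, and it has no other critical points. So $dp$ gives an equivariant exact sequence
$$0\to\sO_S(-\sigma^*(K_\Sigma+2F))\to T_S\to\mathcal I_Z\otimes p^*T_{\mP^1}(-R)\to0.$$
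The first term has no $H^1$, by Kodaira vanishing. The involution acts trivially on the fibres of $p^*T_{\mP^1}$ at the points of $Z$. Hence $H^1(T_S)^-$ injects into $H^1(p^*T_{\mP^1}(-R))^-$. Anti-invariant local sections of $p^*T_{\mP^1}$ vanish along $R$, so this group equals $H^1(p^*T_{\mP^1})^-$. By Serre duality and Proposition \ref{twist}, its dual is
$$H^1(\omega_S(-2F))^-=H^1(\mP^1,\sO(d-2))^{\oplus4}=0.\qedhere$$
\end{proof}

\subsection{The period map on the Kuranishi space}

\begin{thm}\label{thmB}
The surface $S$ is regular, has very ample canonical bundle and contains no rational curve. Its invariants are $p_g=6n^2+2r-11$ and $K^2=8\chi$. Every sufficiently small deformation $S'$ of $S$ belongs to an isoperiodic family of dimension $3$.
\end{thm}
\begin{proof}
Only the last assertion remains to be proved. By Lemma \ref{anti}, $\iota$ acts trivially on the Kuranishi space. So it deforms to an involution $\iota'$ of $S'$, whose fixed locus is a deformation $Z'\cup R'_1\cup\dots\cup R'_r$ of that of $\iota$.

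The divisors $2R'_j$ are disjoint and have the same integral cohomology class. As $q=0$ they are linearly equivalent, and by semicontinuity they span a pencil. This pencil is a fibration $p'\colon S'\to\mP^1$ which deforms $p$. The involution $\iota'$ preserves at least three fibres, so it acts trivially on the base. The points of $Z'$ are then critical points of $p'$, and they lie on at least three reduced fibres.

Let $C\to\mP^1$ be the double cover branched at the zeros of $f$, with involution $j$. By construction $S$ is the quotient of $W\times_{\mP^1}C$ by the free involution $(\iota,j)$. Let $C'\to\mP^1$ be the double cover branched under the $R'_j$. The normalisation of $S'\times_{\mP^1}C'$ is an \'etale double cover of $S'$. It is a deformation of $W\times_{\mP^1}C$ together with its $(\mZ/2)^2$-action. Its quotient by the deformation of $(1,j)$ is a deformation $W'$ of $W$, fibred over $\mP^1$, and
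$$S'=(W'\times_{\mP^1}C')/(\iota',j).$$
In particular $q(W')=4$, and the $1$-forms of $W'$ are anti-invariant.

For $\gamma\in{\rm SL}_2(\mC)$, let $X_\gamma\subset W'\times C'$ be the fibre product obtained by composing $C'\to\mP^1$ with $\gamma$, and put $S'_\gamma=X_\gamma/(\iota',j)$. Over a Zariski open neighbourhood of the identity these surfaces form a smooth family, with $S'_1=S'$. The invariant $2$-forms on $S'_\gamma$ come from $W'$. The anti-invariant ones form a space of dimension $4(r/2-1)$, as on $S$. Consider the product map
$$H^0(C',\omega_{C'})\otimes H^0(W',\Omega^1_{W'})\to H^0(S'_\gamma,\omega_{S'_\gamma})^-.$$
It is injective, because the base is $\mP^1$ and so the $1$-forms of $W'$ remain independent on a general fibre. Since $C'$ has genus $r/2-1$, it is bijective. Thus Lemma \ref{constant} applies with $M=W'\times C'$. Lemma \ref{moduli} applies too, since the reduced singular fibres stay fixed while $\gamma$ moves the $r$ double fibres.
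\end{proof}

\section{Simply connected examples}

\subsection{A variant of the Burniat construction}
Fix $k\geq2$ and a polynomial $g$ of degree $2k$ with simple non-zero roots. Let $C$ be the curve $s^2=xg(x)$, of genus $k$. Let $t\in\mC^*$ be a number which is not a product of three roots of $g$, repetitions allowed.

The closure $Y_t\subset(\mP^1)^3$ of $x_1x_2x_3=t$ is a del Pezzo surface of degree $6$. Let $F_i$ be the class of a fibre of $x_i$, so that $-K_{Y_t}=F_1+F_2+F_3$. The boundary is a hexagon of lines. For $\{i,j,l\}=\{1,2,3\}$, the two lines on which $\{x_j,x_l\}=\{0,\infty\}$ will be called of type $i$. They are disjoint sections of $x_i$, and their sum has class $F_j+F_l-F_i$.

Let $A_i$ be the union of the two lines of type $i$ and of the $2k$ fibres $g(x_i)=0$. It has $4k$ double points. By the choice of $t$, the divisor $A=A_1+A_2+A_3$ has normal crossings. The function $x_jg(x_j)x_lg(x_l)$ has odd order exactly along $A_j+A_l$. So the square roots of these three functions define a bidouble cover $\overline S_t\to Y_t$ with branch divisors $A_1,A_2,A_3$. It is birational to the quotient, by the diagonal hyperelliptic involution, of the preimage $X_t\subset C^3$ of $Y_t$.

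The surface $\overline S_t$ has two nodes over each double point of each $A_i$, and is smooth elsewhere. Since $A\sim-(2k+1)K_{Y_t}$, its bicanonical divisor is the pull-back of $-(2k-1)K_{Y_t}$. So $\overline S_t$ is a canonical model with $24k$ nodes and $K^2=6(2k-1)^2$. Let $S_t$ be its minimal resolution. As $t$ varies, the $S_t$ form a smooth family.

\subsection{The canonical map, the fundamental group and the periods}

\begin{thm}\label{thmC}
The surfaces $S_t$ are simply connected, have $p_g=3k^2$, and form an isoperiodic family of dimension $1$. The canonical system embeds $\overline S_t$.
\end{thm}
\begin{proof}
\emph{The canonical map.} Let $u_i$ be the equation of the reduced preimage of $A_i$. Since $K_{Y_t}+\frac12(A_j+A_l)\sim(k-1)(F_j+F_l)$, we have
$$H^0(K_{\overline S_t})=\bigoplus_{i=1}^3u_i\,H^0\bigl(Y_t,(k-1)(F_j+F_l)\bigr).$$
So $p_g=3k^2$. The three open sets $u_i\neq0$ cover $\overline S_t$, and they are preimages of open subsets of the canonical space. On $u_i\neq0$ the $i$-th summand recovers $(x_j,x_l)$, because $k\geq2$. The map $(x_j,x_l)$ contracts only the two lines of type $i$, so it is an open immersion on $Y_t\setminus A_i$. The other two summands then recover $u_j/u_i$ and $u_l/u_i$, which generate the algebra of the cover over $Y_t\setminus A_i$. Hence the canonical map is an embedding.

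\emph{The fundamental group.} Consider the fibration $x_1\colon S_t\to\mP^1$. Its non-reduced fibres lie over $0$, $\infty$ and the roots of $g$. Each of them contains nodes of $\overline S_t$ with local equation $u^2=x'y'$, where $x'$ is a local parameter on the base. The exceptional curve of such a node has multiplicity one in the fibre. So by \eqref{nori} the fundamental group of a general fibre maps onto $\pi_1(S_t)$.

The fibre of $Y_t$ over $x_1=0$ consists of a line of type $2$ and a line of type $3$, meeting at a vertex of the hexagon. The reduced preimage of each line is a double cover branched only at the two vertices on that line, so it is a smooth rational curve. The two preimages meet at one point, and each exceptional curve in this fibre meets one of them once. So the fibre of $S_t$ is a tree of smooth rational curves. It has a simply connected neighbourhood, which contains a general fibre. Therefore $\pi_1(S_t)=1$.

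\emph{The periods.} The space $H^{2,0}(C^3)$ is the sum of three summands $H^0(\omega_C)\otimes H^0(\omega_C)$, and is invariant under the diagonal involution. It restricts injectively to $X_t$. Indeed each projection $X_t\to C\times C$ is dominant, and the three summands have distinct characters under $(\mZ/2)^3$. Its dimension is $3k^2=p_g(S_t)$, so it accounts for all the $2$-forms of $S_t$, and Lemma \ref{constant} applies with $M=C^3$.

Finally the non-reduced fibres of $x_1$ lie over a fixed set, while the reduced singular fibres lie over the points $t/(\beta\beta')$, where $\beta,\beta'$ are roots of $g$. So Lemma \ref{moduli} applies.
\end{proof}

\end{document}
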